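\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\title{Ulrich ranks of Veronese fourfolds and Heisenberg-equivariant instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\def\CC{{\mathbb C}} \def\NN{{\mathbb N}} \def\PP{{\mathbb P}} \def\ZZ{{\mathbb Z}}
\def\cF{{\mathcal F}} \def\cM{{\mathcal M}} \def\cN{{\mathcal N}} \def\cO{{\mathcal O}}
\def\cP{{\mathcal P}} \def\cT{{\mathcal T}} \def\cU{{\mathcal U}} \def\cV{{\mathcal V}}
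\def\sD{{\mathsf D}}
\def\Ur{{\mathrm{Ur}}}
\def\SL{{\mathrm{SL}}}

\begin{document}

\begin{abstract}
We determine the ranks of Ulrich bundles on Veronese fourfolds, completely in even degree and up to an explicit finite list, independent of the degree, in odd degree. The bundles of odd rank come from elliptic scrolls and from Heisenberg-equivariant instantons on $\PP^3$, which we construct using star configurations of quadrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $X^n_d$ be the $d$-th Veronese embedding of the complex projective space $\PP^n$. A non-zero vector bundle $\cU$ on $\PP^n$ is an Ulrich bundle on $X^n_d$ if $H^*(\cU(-td))=0$ for $t=1,\ldots,n$. Following Faenzi and Pretti \cite{FP}, we write $\Ur(X^n_d)$ for the set of ranks of these bundles. It is closed under addition. Eisenbud and Schreyer observed in \cite[Corollary 5.3]{ES03} that integrality of the Hilbert polynomial forces
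\begin{equation}\label{necessary}
\Ur(X^n_d)\subset \varrho(n,d)\,\NN^*,
\end{equation}
where $\varrho(n,d)$ is the largest divisor of $n!$ all of whose prime factors divide $d$.

For $n\le 3$, every rank $r\ge 2$ allowed by \eqref{necessary} occurs. For surfaces this is due to Costa and Mir\'o-Roig \cite{CMR18}. For threefolds it was conjectured in \cite{CMR21} and is the main theorem of \cite{FP}. For $n\ge 4$ and $d\ge2$, Lopez and Raychaudhury \cite{LR} ruled out the ranks $r\le 3$, while the ranks $n!$ and $d^{\binom n2}$ occur by \cite{ES09} and \cite{ES03}. To our knowledge, $\Ur(X^n_d)$ has been determined in this range only when $n!$ divides $d$, see \cite{FP} and the account in \cite[\S 1.3.3]{Vac}. On a fourfold, the ranks $24$ and $d^6$ generate all large multiples of $\varrho(4,d)$, but unless $6\mid d$ they do so only beyond a threshold of order $d^6$. We know of no earlier construction of Ulrich bundles on $X^4_d$ whose rank is odd and stays bounded as $d$ grows.

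The purpose of this note is to extend the theorem of Faenzi and Pretti to fourfolds, for every polarization, with a threshold that does not depend on $d$. We denote by $\langle a_1,\ldots,a_m\rangle$ the subsemigroup of $\NN^*$ generated by $a_1,\ldots,a_m$.

\begin{theorem}\label{main-1}
Let $d\ge 2$. An integer $r\ge 68$ belongs to $\Ur(X^4_d)$ if and only if $\varrho(4,d)$ divides $r$. The same holds for all $r\ge 26$ if $d\not\equiv\pm3$ mod $8$. More precisely:
\begin{enumerate}[label=\roman*)]
\item\label{c0} if $d\equiv 0$ mod $6$, then $\Ur(X^4_d)=24\NN^*$;
\item\label{c1} if $d\equiv \pm1$ mod $6$, then $\langle 8,12,18,45\rangle\subset\Ur(X^4_d)$;
\item\label{c2} if $d\equiv \pm2$ mod $6$, then $\Ur(X^4_d)=8\NN^*$;
\item\label{c3} if $d\equiv 3$ mod $6$, then $\langle 12,18,45\rangle\subset\Ur(X^4_d)\subset3\NN^*$;
\item\label{c4} if $d\equiv\pm1$ mod $8$, then $\Ur(X^4_d)$ also contains $15$ and $21$.
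\end{enumerate}
\end{theorem}

For example, when $d\equiv\pm9$ mod $24$, all multiples of $3$ from $12$ on are Ulrich ranks, and only the ranks $6$ and $9$ are left undecided.

Here is how the proof goes. The ranks $8$, $12$ and $24$, and with them the case of even $d$, follow quickly from the results for threefolds by pushing forward along a map $\PP^3\times\PP^1\to\PP^4$ of degree $4$, as in \cite{ES09,Bea}. Products of projective spaces never give an odd rank, because they all cover $\PP^4$ with even degree. We therefore replace $\PP^3\times\PP^1$ by projectively flat $\PP^3$-bundles over an elliptic curve, of degree $5$, $6$ and $7$. Three of the four required vanishings come from the fibres and the last one from the base, a principle that also appears in \cite{Hoc,SMB}. The price is that the Ulrich bundle on the fibre must be equivariant for the monodromy. For scrolls of odd degree, the monodromy is the group $G\simeq(\ZZ/4)^2$ acting on $\PP^3$ through the Heisenberg representation. For the scroll of degree $6$ we use a subgroup $G_1\subset G$ of index $2$. Most of the work thus lies in the next statement.

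\begin{theorem}\label{main-2}
Let $d\ge3$ be odd. Then $X^3_d$ carries a $G_1$-linearized Ulrich bundle of rank $3$. It also carries a $G$-linearized Ulrich bundle, of rank $3$ if $d\equiv\pm1$ mod $8$ and of rank $9$ if $d\equiv\pm3$ mod $8$.
\end{theorem}

If one forgets the group, the first assertion is the existence result of \cite{FP}. It is proved there by deforming symmetric squares of $\SL_2$-equivariant instantons, using the irreducibility of the moduli space of rank-$2$ instantons. Our proof is independent of theirs. We start from the kernel of a map from a trivial bundle to a sheaf supported on the pairwise intersections of about $d/2$ quadrics, that is, on a star configuration in the sense of \cite{GHM,GHMN}. For this configuration, the interpolation problem in degree $d-2$ breaks up into problems in degree at most $3$, each on a single quartic curve. These are small enough to be solved equivariantly. We then move the curves apart and deform to a vector bundle. Elementary transformations of this kind, along rational curves and elliptic quartics, and their smoothing were studied in rank $2$ in \cite{JMT,JMaT}.

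The theorem has some consequences in higher dimension.

\begin{corollary}\label{higher}
Let $5\le n\le 8$ and let $d$ be divisible by every prime $\ell$ with $5\le \ell\le n$. If $d$ is even, then $\Ur(X^n_d)=\varrho(n,d)\NN^*$. If $d$ is odd and $n\le7$, then $\Ur(X^n_d)$ contains all multiples of $\varrho(n,d)$ beyond a bound that depends only on $n$.
\end{corollary}

\begin{remark}
Several questions remain open.
\begin{enumerate}[label=\roman*)]
\item For odd $d$, we do not know whether any rank $r\ge4$ allowed by \eqref{necessary} is missing from $\Ur(X^4_d)$. In particular, we do not claim that the bounds $26$ and $68$ are sharp. A $G$-linearized Ulrich bundle of rank $3$ for $d\equiv\pm3$ mod $8$ would give the bound $26$ for all $d$.
\item Faenzi and Pretti exhibit an Ulrich bundle of rank $16$ on $X^5_2$ and ask about the ranks $8k$ with $k<15$ odd. Lemma \ref{product} gives rank $40$, so only $k=1$ and $k=3$ remain.
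\item We do not know whether a threshold independent of $d$ exists for $n=5$ and $5\nmid d$.
\end{enumerate}
\end{remark}

\section{Proof of the main results}

The first two subsections explain how to pass from threefolds to fourfolds. The third gives a criterion for producing an equivariant Ulrich bundle on $\PP^3$ from a sheaf supported on a curve. Its hypotheses are studied for a single quartic curve in the fourth subsection and for a star configuration in the fifth. The proofs are assembled in the last one.

\subsection{Reminder on products of Ulrich bundles}

We need the following known facts. If $3\nmid d$, then $2\in\Ur(X^3_d)$; this is deduced in \cite[\S5]{ES03} from \cite{HH}, see also \cite[Theorem 1]{FP}. If $d$ is odd, then $3\in\Ur(X^2_d)$ by \cite{CMR18}. Clearly $1\in\Ur(X^1_d)$. The next lemma is standard, compare \cite[Proposition 2.6]{ES03} and \cite{Bea}.

\begin{lemma}\label{product}
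If $r\in\Ur(X^a_d)$ and $r'\in\Ur(X^b_d)$, then $\binom{a+b}{a}rr'\in\Ur(X^{a+b}_d)$. In particular $\Ur(X^n_d)$ contains $n!$, and it contains $n!/3^{\lfloor n/3\rfloor}$ if $3\nmid d$.
\end{lemma}

\begin{proof}
Let $\cU$ and $\cU'$ be Ulrich bundles of ranks $r$ and $r'$. Multiplication of binary forms is a finite map $\pi:\PP^a\times\PP^b\to\PP^{a+b}$ of degree $\binom{a+b}a$ with $\pi^*\cO(1)\simeq\cO(1,1)$. By the K\"unneth formula, $\pi_*(\cU\boxtimes\cU'(ad))$ is Ulrich. For the last sentence, use $n$ factors $\PP^1$, or else $\lfloor n/3\rfloor$ factors $\PP^3$ completed by factors $\PP^1$.
\end{proof}

\subsection{The Heisenberg group and elliptic scrolls}\label{heisenberg}

Put $\zeta=\sqrt{-1}$ and let $S=\CC[x_0,x_1,x_2,x_3]$ be the coordinate ring of $\PP^3$, with indices taken mod $4$. The Heisenberg group $\widetilde G$ is generated by
\[
\sigma(x_j)=x_{j+1},\qquad \tau(x_j)=\zeta^jx_j.
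\]
Its centre is the group $\mu_4$ of scalars, and $G=\widetilde G/\mu_4\simeq(\ZZ/4)^2$. We say that a linearized sheaf or a representation has \emph{weight} $t\in\ZZ/4$ if $\mu_4$ acts on it as it does on $S_t$. Thus $\cO_{\PP^3}(t)$ has weight $t$, and $G$-linearized sheaves are those of weight $0$. The only irreducible representation of weight $-1$ is $V=S_1^\vee$. Let $G_0\subset G$ be generated by $\sigma^2,\tau^2$, and let $G_1,G_2,G_3$ be the three subgroups of order $8$, where $G_1$ is generated by $\sigma,\tau^2$. From now on, $\Gamma$ stands for $G_1$ or $G$.

In the coordinates $(y_0,\ldots,y_3)=(x_0+x_2,x_0-x_2,x_1+x_3,x_1-x_3)$, the group $G_0$ acts by even sign changes. We work with the space of diagonal quadrics
\[
\sD=\CC y_0^2\oplus\cdots\oplus\CC y_3^2=\mathrm{span}(x_0^2+x_2^2,\ x_1^2+x_3^2)\oplus\mathrm{span}(x_1x_3,\ x_0x_2).
\]
The second expression identifies $\sD$ with the $2\times2$ matrices, in such a way that $\sigma$ and $\tau$ act by left multiplication by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. For $\nu\in\{1,2,3\}$, the generator of $G_\nu/G_0$ acts on $\sD$, up to a scalar, with two eigenspaces $\sD_\nu^\pm$ of dimension $2$. They are exchanged by the elements of $G\setminus G_\nu$.

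A pencil in $\sD$ has a smooth base curve $C$ exactly when all $2\times2$ minors of its coefficient matrix in the basis $y_a^2$ are non-zero. This holds, for instance, for the pencil spanned by a quadric of rank at least $3$ and a general one. In that case $C$ is an elliptic quartic and misses the lines $y_a=y_b=0$. These lines contain all fixed points of the involutions of $G$, so \emph{the points of $C$ have trivial stabilizer in $G$}. An example is the classical $G$-invariant curve
\[
E:\qquad x_0^2+x_2^2+x_1x_3=x_1^2+x_3^2+x_0x_2=0.
\]
Its pencil meets every $\sD_\nu^\pm$. So general members of $\sD_\nu^+$ and $\sD_\nu^-$ span a pencil with smooth base curve, and in particular they have rank at least $3$.

\begin{lemma}\label{scroll}
Assume that $X^3_d$ carries a $\Gamma$-linearized Ulrich bundle $\cU$ of rank $s$. Then $\Ur(X^4_d)$ contains $6s$ if $\Gamma=G_1$, and it contains $5s$ and $7s$ if $\Gamma=G$.
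\end{lemma}

\begin{proof}
The equations of $E$, written in dual coordinates, define an elliptic curve $E^\vee$ in the dual projective space. The group $G$ acts freely on it, and $\cO_{E^\vee}(1)$ has weight $-1$. For $\delta=5,6,7$ respectively, set
\[
(\Gamma,B,A)=(G,E^\vee,\cO_{E^\vee}(5)),\qquad (G_1,E,\cO_E(3)),\qquad (G,E,\cO_E(7)).
\]
In each case $A$ has weight $-1$ and $\deg(A)/|\Gamma|=\delta/4$. The group $\Gamma$ acts freely on $B\times\PP^3$, so $A\boxtimes\cO(1)$ descends to an ample line bundle $L$ on the smooth fourfold $Y=(B\times\PP^3)/\Gamma$, and $L^4=\delta$.

The direct image $\cV$ of $L$ under the $\PP^3$-bundle $Y\to B/\Gamma$ pulls back to $A^{\oplus4}$ on $B$. Hence $\cV$ is semistable of slope $\delta/4>1$ on an elliptic curve, so $H^1(\cV(-x))=0$ for every point $x$. Therefore $\cV$ is globally generated, and so is $L$. Five general sections of $L$ define a finite map $\pi:Y\to\PP^4$ of degree $\delta$.

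Let $P$ be the pull-back to $B$ of a non-torsion element of $\Pic^0(B/\Gamma)$, and let $\cM$ be the descent to $Y$ of $P\boxtimes\cU$. Then $H^*(\cM\otimes L^t)$ is a direct summand of
\[
H^*(B,P\otimes A^t)\otimes H^*(\PP^3,\cU(t)).
\]
The first factor vanishes for $t=0$ and the second for $t=-d,-2d,-3d$. So $(\pi_*\cM)(d)$ is an Ulrich bundle of rank $\delta s$ on $X^4_d$.
\end{proof}

\subsection{From instantons of rank zero to Ulrich bundles}

A \emph{rank-$0$ instanton} of multiplicity $k$ is a one-dimensional sheaf $\Theta$ on $\PP^3$ with $H^*(\Theta(-2))=0$ and $\chi(\Theta(t))=k(t+2)$. By \cite[\S2]{JMaT} it has a minimal resolution
\begin{equation}\label{resolution}
0\to W_{-1}\otimes\cO(-1)\xrightarrow{\ a\ }W_0\otimes\cO\xrightarrow{\ b\ }W_1\otimes\cO(1)\to\Theta\to0,
\end{equation}
where $W_{-1},W_0,W_1$ have dimensions $k,2k,k$. The transposed complex resolves the rank-$0$ instanton $\Theta^\dagger=\mathcal Ext^2(\Theta,\cO)$. If $\Theta$ is $\Gamma$-linearized, then so is \eqref{resolution}.

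Since $\cO(t)$ has no higher cohomology for $|t|\le2$, the space $\Ext^2(\Theta,\Theta)$ is the quotient of $\Hom(W_{-1},W_1)\otimes S_2$ by the elements $b\xi+\eta a$, where $\xi$ and $\eta$ are matrices of linear forms. Let $R$ be a representation of $\Gamma$ and take
\[
\alpha\in\Hom_\Gamma(R,H^0(\Theta)),\qquad \beta\in\Hom_\Gamma(R^\vee,H^0(\Theta^\dagger)).
\]
Lifting $\alpha$, and lifting and transposing $\beta$, we get equivariant maps $\tilde\alpha:R\otimes\cO\to W_1\otimes\cO(1)$ and $\tilde\beta:W_{-1}\otimes\cO(-1)\to R\otimes\cO$. The class $\alpha\cdot\beta\in\Ext^2(\Theta,\Theta)^\Gamma$ of $\tilde\alpha\tilde\beta$ does not depend on the lifts. We use the following terminology.
\begin{itemize}
\item The pair $(\alpha,\beta)$ is \emph{regular} if $\alpha\cdot\beta=0$ and both linear maps $\beta'\mapsto\alpha\cdot\beta'$ and $\alpha'\mapsto\alpha'\cdot\beta$ are onto $\Ext^2(\Theta,\Theta)^\Gamma$.
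\item The map $\alpha$ is \emph{$d$-generating} if it induces a surjection $R\otimes S_{d-2}\to H^0(\Theta(d-2))$, and likewise for $\beta$.
\end{itemize}
If $\dim R=s$ and $k=s(d^2-1)/6$, both $R\otimes S_{d-2}$ and $H^0(\Theta(d-2))$ have dimension $kd$, so the last condition is equivalent to injectivity.

\begin{lemma}\label{smoothing}
Let $d\ge3$ be odd, let $\dim R=s$, and let $\Theta$ be a $\Gamma$-linearized rank-$0$ instanton of multiplicity $k=s(d^2-1)/6$. Assume that some $\alpha$ is $d$-generating, that some $\beta$ is $d$-generating, and that some pair is regular. Then $X^3_d$ carries a $\Gamma$-linearized Ulrich bundle of rank $s$.
\end{lemma}

\begin{proof}
The regular pairs form a smooth variety whose projections to the space of all $\alpha$ and to the space of all $\beta$ are smooth. So each of its components dominates both spaces. Being $d$-generating is an open condition, hence there is a regular pair $(\alpha,\beta)$ with both members $d$-generating.

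Consider the scheme of tuples $(\epsilon,\xi,\eta,\psi)$, where $\epsilon\in\CC$ and $\xi,\eta,\psi$ are equivariant matrices of linear forms of the same shapes as $a,b,\tilde\beta$, subject to
\[
b\xi+\eta a+\tilde\alpha\psi+\epsilon\,\eta\xi=0\qquad\text{in }(\Hom(W_{-1},W_1)\otimes S_2)^\Gamma.
\]
As $\alpha\cdot\beta=0$, it has a point with $\epsilon=0$ and $\psi=\tilde\beta$. By regularity, the differential of the equation with respect to $(\xi,\eta,\psi)$ is surjective there. Thus the projection to the $\epsilon$-line is smooth at this point, and every neighbourhood of it contains solutions with $\epsilon\ne0$. At this point, the maps
\[
(b+\epsilon\eta,\ \tilde\alpha):(W_0\oplus R)\otimes S_{d-2}\to W_1\otimes S_{d-1},\qquad
((a+\epsilon\xi)^{\mathrm t},\ \psi^{\mathrm t}):(W_0\oplus R)^\vee\otimes S_{d-2}\to W_{-1}^\vee\otimes S_{d-1}
\]
are surjective, because $\alpha$ and $\beta$ are $d$-generating. Fix a solution with $\epsilon\neq0$ for which they are still surjective. Replacing $\psi$ by $\epsilon\psi$ does not change the image of the second map. We obtain a $\Gamma$-linearized complex
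\[
W_{-1}\otimes\cO(-1)\xrightarrow{\binom{a+\epsilon\xi}{\epsilon\psi}}(W_0\oplus R)\otimes\cO\xrightarrow{(b+\epsilon\eta,\ \tilde\alpha)}W_1\otimes\cO(1).
\]
Its second arrow and the transpose of its first arrow are surjective on global sections after twisting by $\cO(d-2)$, so they are surjective maps of sheaves. Hence the complex is a monad, whose cohomology $\cF$ is a vector bundle of rank $s$ with $H^1(\cF(d-2))=H^1(\cF^\vee(d-2))=0$.

The monad also gives $H^*(\cF(-2))=0$ and $H^2(\cF(d-2))=H^3(\cF(d-2))=0$. Moreover $\chi(\cF(d-2))=s\binom{d+1}3-kd=0$. So $H^*(\cF(d-2))=0$. The same applies to $\cF^\vee$, whence $H^*(\cF(-d-2))=0$ by Serre duality. Thus $\cF(2d-2)$ is Ulrich on $X^3_d$. It has weight $0$ since $4$ divides $2d-2$.
\end{proof}

Regularity can be checked on one piece of $\Theta$ at a time. Indeed, there are no extensions between sheaves with disjoint supports, so regular pairs for such sheaves add up to a regular pair for their direct sum. For the same reason, if $\Theta=\Ind_{\Gamma'}^\Gamma M$ is the sum of pairwise disjoint translates of a $\Gamma'$-linearized sheaf $M$, then regular pairs for $(\Gamma,\Theta)$ are the same as regular pairs for $(\Gamma',M)$. A regular pair for a direct summand of $R$, extended by zero, is regular for $R$.

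Finally, let $M$ be a line bundle on a line or on a smooth elliptic quartic $C$, with normal bundle $N_C$. Then $M^\dagger=M^{-1}\otimes\det N_C$. Since $H^1(N_C)=0$, the local-to-global spectral sequence gives $\Ext^2(M,M)=H^0(M\otimes M^\dagger)$, and $\alpha\cdot\beta$ is computed by multiplying sections.

\subsection{Elliptic quartics and the invariant quadrilateral}

Let $\chi_{a,b}$ be the character of $G$ sending $\tau$ to $\zeta^a$ and $\sigma$ to $\zeta^b$. We set
\[
R_0=\chi_{0,0}\oplus\chi_{0,1}\oplus\chi_{1,2},\qquad\lambda=\chi_{1,0},\qquad\Lambda=1\oplus\lambda\oplus\lambda^2.
\]
The three characters of $R_0$ have distinct restrictions to $G_0$.

For $\nu\in\{0,1,2,3\}$, let $\cP_\nu$ be the variety of the following pairs $(C,M)$. The curve $C$ is the smooth base curve of a pencil in $\sD$, which for $\nu\neq0$ is spanned by members of $\sD_\nu^+$ and $\sD_\nu^-$. The sheaf $M$ is a $G_\nu$-linearized line bundle of degree $8$ on $C$, not isomorphic to $\cO_C(2)$. It is a rank-$0$ instanton of multiplicity $4$. It is the pull-back of a line bundle $\bar M$ on the elliptic curve $\bar C=C/G_\nu$, of degree $2$ if $\nu=0$ and of degree $1$ otherwise. Hence $\cP_\nu$ is irreducible. Note that $M\mapsto M^\dagger$ is an involution of $\cP_\nu$, and that restricting the linearization maps $\cP_\nu$ to $\cP_0$.

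\begin{lemma}\label{elliptic}
Let $(C,M)\in\cP_\nu$ be general. For general $\alpha\in\Hom_{G_\nu}(R_0,H^0(M))$, the map $R_0\otimes S_1\to H^0(M(1))$ is injective. Moreover, $M$ admits a regular pair for the group $G_\nu$ and the representation $R_0$.
\end{lemma}

\begin{proof}
Assume first $\nu\ne0$, and let $\rho:C\to\bar C$ be the quotient map. The bundle $R_0\otimes\cO_C$ descends to a sum $P_1\oplus P_2\oplus P_3$ of pairwise non-isomorphic line bundles of degree $0$. Let $\alpha$ have non-zero components $\alpha_c\in H^0(\bar M\otimes P_c^{-1})$. These vanish at three distinct points $z_c$, so we get an exact sequence
\[
0\to\bar K\to P_1\oplus P_2\oplus P_3\to\bar M\to0.
\]
The only line subbundles of degree $\ge0$ of the middle term are the $P_c$, and none of them lies in $\bar K$. So $\bar K$ is stable of slope $-1/2$, and $K=\rho^*\bar K$ is semistable of slope $-4$. The kernel of $R_0\otimes S_1\to H^0(M(1))$ is
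\[
H^0(K(1))=\Hom(\bar K^\vee,\rho_*\cO_C(1)).
\]
The bundle $\rho_*\cO_C(1)$ is semistable of slope $1/2$, so this kernel vanishes unless $\bar K^\vee$ is one of its Jordan--H\"older factors. Comparing determinants, this happens for only finitely many $\bar M$.

Similarly, non-zero sections $\beta_c\in H^0(\bar M^\dagger\otimes P_c)$ vanish at points $z'_c$, where $\bar M^\dagger$ is the descent of $M^\dagger$. The product $\bar M\otimes\bar M^\dagger$ does not depend on $M$, so the six points $z_c,z'_c$ are distinct for all but finitely many $\bar M$. The three products $\alpha_c\beta_c$ are then pairwise independent in the two-dimensional space $H^0(\bar M\otimes\bar M^\dagger)$. After rescaling the $\beta_c$ by non-zero constants we get $\alpha\cdot\beta=0$. Since $K\otimes M^\dagger$ is semistable of slope $4$, it has no $H^1$, so $\alpha$ induces a surjection $R_0\otimes H^0(M^\dagger)\to H^0(M\otimes M^\dagger)$. The same argument applies to $\beta$. Taking invariants, we see that $(\alpha,\beta)$ is regular for $G_\nu$ and also for $G_0$.

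This provides points of $\cP_0$ at which both assertions hold. The first one is an open condition. So is the second, because the variety of regular pairs is smooth over $\cP_0$, locally in the \'etale topology where a universal line bundle exists. This settles the case $\nu=0$.
\end{proof}

The rest of this subsection is needed only for the bundles of rank $9$. Let $\Delta$ be the curve $x_0x_2=x_1x_3=0$. It is a $G$-invariant quadrilateral, whose side $\ell_j$ has homogeneous coordinates $x_j,x_{j+1}$. Consider the $G$-linearized rank-$0$ instanton
\[
\cN=\Ind_{\langle\tau\rangle}^G\cO_{\ell_0}(1)=\bigoplus_{j}\cO_{\ell_j}(1)e_j,\qquad\sigma(e_j)=e_{j+1},\quad\tau(e_j)=\zeta^{-j}e_j.
\]
The sections $\sum_j\zeta^{-bj}x_{j+a}e_j$, for $a\in\{0,1\}$ and $b\in\ZZ/4$, have character $\chi_{a,b}$ and form a basis of $H^0(\cN)$. This gives an inclusion $R_0\subset H^0(\cN)$, and hence a map
\[
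\alpha_\Delta:R_0\otimes\Lambda\otimes\cO_\Delta\to\cN\otimes\Lambda.
\]
On $\ell_j$ we use the coordinate $z=x_{j+1}/x_j$. The sixteen points with $z^4=1$ form a free $G$-orbit $Z\subset\Delta$.

\begin{lemma}\label{quadrilateral}
Let $R=R_0\otimes\Lambda$.
\begin{enumerate}[label=\roman*)]
\item\label{q1} A section of $R\otimes\cO_\Delta(1)$ killed by $\alpha_\Delta$ is zero.
\item\label{q2} Let $\gamma:R\otimes\cO_Z\to\cO_Z^{\oplus3}$ be a general $G$-equivariant map. A section of $R\otimes\cO_\Delta(3)$ killed by $\alpha_\Delta$ and by $\gamma$ is zero.
\item\label{q3} The sheaf $\cN\otimes\lambda$ admits a regular pair for $G$ and $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
A section of $R\otimes\cO_\Delta(t)$ consists of three triples $(f,g,h)$, one for each summand $R_0\otimes\lambda^c$. It is killed by $\alpha_\Delta$ when each triple satisfies
\[
x_j(f+\zeta^{-j}g)+(-1)^jx_{j+1}h=0\qquad\text{on }\ell_j,\text{ for all }j.
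\]
In this case $h$ vanishes at all four vertices. On $\ell_j$, dehomogenize and write
\[
\zeta^{-j}g=\sum_{m=0}^t g_mz^m,\qquad w=f+\zeta^{-j}g=-(-1)^jzh=\sum_{m=2}^tw_mz^m.
\]
At the vertex $z=\infty$, the equation on $\ell_{j+1}$ reads $f+\zeta^{-j-1}g=0$. Hence $w_t=(1+\zeta)g_t$. Also, $g_0$ vanishes on all four sides if and only if $g_t$ does, as both conditions say that $g$ vanishes at the vertices. For $t=1$ we get $w=0$, then $g=0$ and $f=h=0$. This proves \ref{q1}.

Now let $t=3$. The function on $Z$ given by $\zeta^{-bj}z^a$ on $\ell_j$ has character $\chi_{a,b}$. So $\gamma$ is determined by nine general vectors $A_c,B_c,C_c\in\CC^3$, and it kills our section when
\[
\sum_{c=0}^2z^c\bigl(f^cA_c+\zeta^{-j}g^cB_c+(-1)^jzh^cC_c\bigr)\equiv0\quad\text{mod }z^4-1
\]
on each side. Here the superscript $c$ on $f,g,h$ labels the triple. Put $u_c=B_c-A_c$, $v_c=A_c-C_c$ and $u_c'=u_c+(1+\zeta)v_c$. The coefficients of $z,1,z^2,z^3$ give
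\begin{align*}
g_1^0u_0+g_0^1u_1+g_3^2u_2'&=0, & g_0^0u_0+g_3^1u_1'+g_2^2u_2+w_2^2v_2&=0,\\
g_2^0u_0+w_2^0v_0+g_1^1u_1+g_0^2u_2&=0, & g_3^0u_0'+g_2^1u_1+w_2^1v_1+g_1^2u_2&=0.
\end{align*}
The vectors $u_c,v_c$ are general. The first equation gives $g_1^0=g_0^1=g_3^2=0$ on all sides, hence also $g_3^1=g_0^2=0$. The second and third equations now have three terms each, so all their coefficients vanish. In particular $g_0^0=0$ on all sides, so $g_3^0=0$, and the last equation proves \ref{q2}.

For \ref{q3}, consider the resolution \eqref{resolution} of $\cN\otimes\lambda$. The representations $W_1$ and $W_{-1}^\vee$ have dimension $4$ and weight $-1$, so both are isomorphic to $V$. Lift each $g\in G$ to $\widetilde G\subset\End(V)$. These sixteen matrices form an eigenbasis of $V\otimes S_1=\End(V)$ in which every character of $G$ occurs once. Let $\chi_g$ be the character of $g$, so that $g^{-1}$ has character $\chi_g^{-1}$. Then the invariants of $V\otimes V\otimes S_2$ are spanned by the quadratic maps
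\[
\phi_g:V\to V\otimes V,\qquad\phi_g(x)=gx\otimes g^{-1}x.
\]
Let $T$ be the set of the eight $g$ such that $\chi_g$ occurs in $W_0$. Up to non-zero scalars, the columns of $b$ are the $g\in T$ and those of $a^{\mathrm t}$ are their inverses. Hence the invariant part of $\Ext^2(\cN\otimes\lambda,\cN\otimes\lambda)$ is the span of all $\phi_g$ modulo the span of those with $g\in T$.

The characters $\chi_g$ with $g\notin T$ are those of $H^0(\cN\otimes\lambda)$, namely the $\chi_{a,b}$ with $a\in\{1,2\}$. Exactly six of them, those with $b\ne3$, occur in $R$, each once. Write $G=T\sqcup T'\sqcup\{g',g''\}$, where $T'$ corresponds to these six. In suitable coordinates,
\[
\alpha\cdot\beta=\sum_{g\in T'}\alpha_g\beta_g\phi_g.
\]
The bases $(g)$ and $(g^{-1}/4)$ of $\End(V)$ are dual for the trace form, so $\sum_g g\otimes g^{-1}$ is $4$ times the flip of $V\otimes V$. Evaluate this identity at $x\otimes x$ and apply $h\otimes h^{-1}$, for $h\in G$. We get $4\phi_h=\sum_g\varepsilon_{h,g}\phi_g$, with $\varepsilon_{h,g}\in\mu_4$ and $\varepsilon_{h,h}=1$. This is a linear relation whose coefficient is $3$ at $h$ and has modulus $1$ elsewhere. Strictly diagonally dominant matrices are invertible, so any three coefficients of a linear relation among the $\phi_g$ can be prescribed freely.

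It follows that the $\phi_g$ with $g\in T\cup T'$ span all invariants. It also follows that a general relation not involving $\phi_{g'},\phi_{g''}$ has a non-zero coefficient $\beta_g$ at each $g\in T'$. Together with $\alpha_g=1$, these coefficients define a regular pair.
\end{proof}

\subsection{Cohomology vanishing along a star configuration}

Let $d\ge3$ be odd and write $d=2p-1$ or $d=2p+1$ with $p$ even. Note that $4$ divides $p$ exactly when $d\equiv\pm1$ mod $8$. We treat two cases together:
\begin{enumerate}[label=(\Roman*)]
\item\label{I} $R=R_0$, and either $\Gamma=G_1$, or $\Gamma=G$ and $4\mid p$;
\item\label{II} $R=R_0\otimes\Lambda$, $\Gamma=G$ and $p\equiv2$ mod $4$.
\end{enumerate}
Let $I$ be a set of $p$ indices with an action of $\Gamma/G_0$. In case \ref{I} all orbits are free. In case \ref{II} there is one special orbit $\{+,-\}$, whose stabilizer in $G$ is $G_1$, and the other orbits are free. We choose two families $(q_i)_{i\in I}$ and $(q_i')_{i\in I}$ in $\sD$, both equivariant up to scalars. For one index $i$ in each free orbit, $q_i$ and $q_i'$ are general. On the special orbit we take
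\[
q_\pm=x_0x_2\pm x_1x_3,\qquad q_+'=x_0^2+x_2^2-x_1^2-x_3^2+q_-,\qquad q_-'=\tau(q_+').
\]
In the basis $y_a^2$, the quadrics $q_+$ and $q_+'$ are proportional to $(1,-1,1,-1)$ and $(3,1,-3,-1)$. So they are smooth and meet in a smooth curve. We write $Q_i$ and $Q_i'$ for the surfaces defined by $q_i$ and $q_i'$.

For distinct indices, each of the sets
\begin{equation}\label{position}
\{q_i,q_j,q_k,q_l\},\qquad\{q_i,q_i',q_j,q_k\},\qquad\{q_i,q_i',q_j\}
\end{equation}
is linearly independent. To see this, start from the special quadrics in the set, which are independent, and add the other members one orbit at a time. At each step we add $e$ translates of a general $q$ to a subspace $U$, and we may assume $\dim U=4-e$. The cases $e=1$ and $e=4$ are clear from the matrix description of $\sD$. For $e=3$ and $U=\CC u$, a dependence would mean $\mathrm{tr}(\kappa uq^{-1})=0$ for a fixed invertible matrix $\kappa$ and general $q$, which forces $u=0$. For $e=2$, the two translates span the same plane as general members of $\sD_\nu^+$ and $\sD_\nu^-$, for some $\nu$. This plane is complementary to $U$ unless $U=\sD_\nu^\pm$. But $U$ either contains a general quadric or is spanned by eigenvectors of $\sigma$ with opposite eigenvalues, so $U\ne\sD_\nu^\pm$.

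Our configuration consists of the curves $C_{ij}=Q_i\cap Q_j$ for $i\ne j$ and, if $d=2p+1$, also of the curves $C_i=Q_i\cap Q_i'$. The group $\Gamma$ permutes them. In case \ref{II} we have $C_{+-}=\Delta$. Every other curve $C$ is smooth, its label has stabilizer $G_\nu$ for some $\nu$, and $C$ is of the kind parametrized by $\cP_\nu$. On one such curve in each orbit we put a sheaf $\Theta_C$. It is a line bundle from $\cP_\nu$ in case \ref{I}, and a direct sum of three of them in case \ref{II}. We transport it to the rest of the orbit, and we set $\Theta_\Delta=\cN\otimes\Lambda$. There are $(d^2-1)/8$ curves, so
\[
\Theta_\star=\bigoplus_C\Theta_C
\]
is a $\Gamma$-linearized rank-$0$ instanton of multiplicity $s(d^2-1)/6$, where $s=\dim R$. We consider equivariant maps $\alpha:R\to H^0(\Theta_\star)$ whose component on $\Delta$ is $\alpha_\Delta$, and we denote their components by $\alpha_{ij}$ and $\alpha_i$.

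\begin{lemma}\label{star}
For a general choice of the quadrics, the line bundles and $\alpha$, the map $\alpha$ is $d$-generating.
\end{lemma}

\begin{proof}
We first show that general data have the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{a} For each curve $C$ of the configuration, $R\otimes S_1\to H^0(\Theta_C(1))$ is injective.
\item\label{b} At each point $z$ of $Q_i\cap Q_j\cap Q_k$, the map $(\alpha_{ij},\alpha_{ik},\alpha_{jk})$ is an isomorphism from $R$ to the sum of the three fibres.
\item\label{c} If $d=2p+1$, a section of $R\otimes\cO_{C_{ij}}(3)$ is zero as soon as it is killed by $\alpha_{ij}$, by $\alpha_i$ on $C_i\cap Q_j$, and by $\alpha_j$ on $C_j\cap Q_i$.
\end{enumerate}
These are finitely many open conditions on an irreducible parameter space, so they can be checked one at a time. Each involves at most three curves, and we may specialize the data on these curves without regard to the others. In case \ref{II}, except in the last part of \ref{c} below, we take $\alpha$ to be the direct sum of three maps defined on the summands $R_0\otimes\lambda^c$ and argue on each summand. Lemma \ref{elliptic} applies to these summands after twisting the linearization of $M$.

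Property \ref{a} follows from Lemma \ref{elliptic} and Lemma \ref{quadrilateral}.\ref{q1}.

For \ref{b}, fix the quadrics. The point $z$ lies on a smooth curve of the configuration, so it has trivial stabilizer. In particular it is not a vertex of $\Delta$, and if $z\in\Delta$ then $R_0\to\cN|_z$ is non-zero. A general line bundle of degree $e$ on an elliptic curve has sections taking arbitrary values at $e$ given distinct points. So for general $M$, an equivariant map $R_0\otimes\cO_C\to M$ can be prescribed freely at one given point. If $\nu=0$, it can be prescribed freely at two given points in different $G_0$-orbits. This proves \ref{b} when the three curves lie in different $\Gamma$-orbits. Otherwise, as $\Gamma$ acts on $I$ by involutions, some $g\in\Gamma\setminus G_0$ fixes one index, say $k$, and exchanges $i$ and $j$. Then $k$ is special, the label of $C_{ik}$ has stabilizer $G_0$, and $C_{ij}$ is in another orbit. The value of $\alpha_{jk}$ at $z$ is determined by that of $\alpha_{ik}$ at $g^{-1}z$. The points $z$ and $g^{-1}z$ are in different $G_0$-orbits, so the three values can again be prescribed freely.

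For \ref{c}, assume first $\{i,j\}\ne\{+,-\}$. We specialize so that $Q_i'=Q_j'$. If $i$ and $j$ are in different orbits, with $i$ in a free one, we take $q_i'=q_j'$. If they are exchanged by $G_\nu$, we take $q_i'$ general in $\sD_\nu^+$. In both cases $q_i,q_j,q_i'$ remain independent and the curves $C_{ij},C_i,C_j$ remain smooth. The proof of \ref{b} applies to these three curves at the points of $C_{ij}\cap Q_i'$. Indeed, only $C_i$ and $C_j$ can be in the same orbit, and then their labels have stabilizer $G_0$. So a section as in \ref{c} vanishes on $C_{ij}\cap Q'_i$. It is therefore the product of $q_i'$ and a linear section killed by $\alpha_{ij}$, which is zero by \ref{a}.

If $\{i,j\}=\{+,-\}$, then $C_+\cap Q_-$ and $C_-\cap Q_+$ together form the orbit $Z$, because $q_+'q_-'$ restricts to $\pm(x_m^4-x_{m+1}^4)$ on $\ell_m$. The value of $\alpha_+$ at one point of $Z$ can be prescribed freely, so $\alpha_+$ and $\alpha_-$ define a general map $\gamma$. Hence \ref{c} is Lemma \ref{quadrilateral}.\ref{q2}.

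Now let $f\in R\otimes S_{d-2}$ be killed by $\alpha$. We must show that $f=0$. By \ref{b}, $f$ vanishes on each scheme $C_{ij}\cap Q_k$. By \eqref{position}, these schemes are $p-2$ disjoint Cartier divisors on $C_{ij}$. Therefore
\[
f|_{C_{ij}}=f_{ij}\prod_{k\ne i,j}q_k,\qquad f_{ij}\in R\otimes H^0(\cO_{C_{ij}}(d+2-2p)),
\]
and $\alpha_{ij}$ kills $f_{ij}$. If $d=2p-1$, then $f_{ij}$ is linear and vanishes by \ref{a}. If $d=2p+1$, then $f_{ij}$ is cubic. By \eqref{position}, the $q_k$ with $k\neq i,j$ have no zero on $C_i\cap Q_j$ or $C_j\cap Q_i$, so $f_{ij}=0$ by \ref{c}.

Thus $f$ vanishes on all the curves $C_{ij}$. On the smooth surface $Q_i$ these curves have no common components, so
\[
f|_{Q_i}=f_i\prod_{j\ne i}q_j,\qquad f_i\in R\otimes H^0(\cO_{Q_i}(d-2p)).
\]
If $d=2p-1$, then $f_i=0$ for degree reasons. If $d=2p+1$, then $f_i$ is linear and killed by $\alpha_i$, so $f_i=0$ by \ref{a}. Hence $f$ is divisible by $\prod_iq_i$, which has degree $2p>d-2$. So $f=0$.
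\end{proof}

\subsection{Proof of the main theorems}

To apply Lemma \ref{smoothing}, we still have to separate the curves of the configuration and to deal with the dual sheaf.

\begin{proof}[Proof of Theorem \ref{main-2}]
We keep the setting of cases \ref{I} and \ref{II}, which together cover the statement. The sheaf $\Theta_\star$ is a direct sum of sheaves $\Ind_{G_\nu}^\Gamma M$ with $(C,M)\in\cP_\nu$ and, in case \ref{II}, of
\[
\cN\otimes\Lambda\simeq(\cN\otimes\lambda)\oplus\Ind_{\langle\tau^2\rangle}^G\cO_{\ell_0}(1).
\]
Let each pair $(C,M)$ vary independently in its space $\cP_\nu$. In the last summand, replace $\ell_0$ by an arbitrary line $\ell$ meeting the two lines fixed pointwise by $\tau^2$. This gives an irreducible flat family $\cT$ of $\Gamma$-linearized rank-$0$ instantons containing $\Theta_\star$. We check that a general $\Theta\in\cT$ satisfies the three hypotheses of Lemma \ref{smoothing}.

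The spaces $\Hom_\Gamma(R,H^0(\Theta))$ and $H^0(\Theta(d-2))$ form vector bundles over $\cT$. So, by Lemma \ref{star}, a general $\Theta$ has a $d$-generating $\alpha$.

For $\beta$ we use the involution $\theta:x_j\mapsto x_{1-j}$. It normalizes $\widetilde G$, acts on $G$ by inversion, and preserves $\sD$ and $\ell_0$. Pull-back by $\theta$ therefore preserves each $\cP_\nu$ and turns $R$ into $R^\vee$. Both $\theta^*\cN$ and $\cN^\dagger$ are induced from a linearization of $\cO_{\ell_0}(1)$ for which $\tau$ has eigenvalues $1$ and $\zeta^{-1}$ on global sections; for $\cN^\dagger$ this is read off from the Koszul complex of $x_2,x_3$. Hence $\theta^*(\cN\otimes\Lambda)\simeq(\cN\otimes\Lambda)^\dagger$. It follows that $\theta^*\Theta_\star\simeq\Theta^\dagger$ for some $\Theta\in\cT$. For this $\Theta$, the map $\beta=\theta^*\alpha$ is $d$-generating. So a general $\Theta$ has a $d$-generating $\beta$ as well.

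Next, for general $\Theta$, all translates of the curves $C$, the eight translates of $\ell$, and $\Delta$ are pairwise disjoint. Two distinct translates of a general curve from $\cP_\nu$ are disjoint because their pencils span $\sD$. Under the map $(y_0^2:\cdots:y_3^2)$, a general curve from $\cP_0$ is the preimage of a general line. For $\nu\neq0$, a general curve from $\cP_\nu$ is the preimage of a general line meeting the two skew lines defined by $\sD_\nu^\pm$. So it misses any given curve whose image contains neither of these two lines. This applies to $\Delta$, whose pencil is not an eigenspace. It also applies to the other curves, whose families cover a dense subset of $\PP^3$. Finally, the translates of $\ell$ and the sides of $\Delta$ all join the two fixed lines of $\tau^2$, so they can meet only on these lines. For general $\ell$, the sixteen endpoints of its translates are distinct and are not vertices of $\Delta$.

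It is therefore enough to find a regular pair for each summand of $\Theta$. For the elliptic quartics we use Lemma \ref{elliptic} and the summand $R_0$ of $R$. For $\cN\otimes\lambda$ we use Lemma \ref{quadrilateral}.\ref{q3}. For $M=\cO_\ell(1)$, both $H^0(M)$ and $H^0(M^\dagger)$ are isomorphic to the regular representation $F$ of $\langle\tau^2\rangle$, and $R_0\otimes\Lambda$ contains $F\oplus F$. Choose equivariant isomorphisms $\alpha_0:F\to H^0(M)$ and $\beta_0:F^\vee\to H^0(M^\dagger)$. Then $\alpha=(\alpha_0,\alpha_0)$ and $\beta=(\beta_0,-\beta_0)$ form a regular pair, since $H^0(M)\otimes H^0(M^\dagger)\to H^0(M\otimes M^\dagger)$ is surjective.

Lemma \ref{smoothing} now gives a $\Gamma$-linearized Ulrich bundle, of rank $3$ in case \ref{I} and of rank $9$ in case \ref{II}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
In cases \ref{c0}, \ref{c1}, \ref{c2}, \ref{c3}, the number $\varrho(4,d)$ equals $24,1,8,3$ respectively, so the upper bounds are given by \eqref{necessary}. By Lemma \ref{product}, rank $24$ always occurs and rank $8$ occurs when $3\nmid d$. This proves \ref{c0} and \ref{c2}.

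Let $d$ be odd. The $G_1$-linearized bundle of Theorem \ref{main-2} gives rank $12$ by Lemma \ref{product} and rank $18$ by Lemma \ref{scroll}. By Lemma \ref{scroll} again, the $G$-linearized bundle gives ranks $15$ and $21$ if $d\equiv\pm1$ mod $8$, and rank $45$ otherwise. As $45=3\cdot15$, this proves \ref{c1}, \ref{c3} and \ref{c4}.

It remains to compute the thresholds. The semigroup $\langle12,18\rangle$ consists of the multiples of $6$ from $12$ on. So $\langle12,18,45\rangle$ contains all multiples of $3$ from $54$ on, and $\langle12,15,18,21\rangle$ contains all those from $12$ on. The semigroup $\langle8,12,18\rangle$ consists of $8,12,16,18,20$ and the even numbers from $24$ on. Adding $45$ gives all odd numbers from $69$ on. Adding $15$ and $21$ instead gives all odd numbers from $27$ on.
\end{proof}

\begin{proof}[Proof of Corollary \ref{higher}]
For $n\le8$, the exponent of $3$ in $n!$ is $\lfloor n/3\rfloor$. So if $d$ is even, $\varrho(n,d)$ equals $n!$ when $3\mid d$ and $n!/3^{\lfloor n/3\rfloor}$ otherwise. We conclude by Lemma \ref{product} and \eqref{necessary}.

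If $d$ is odd, the same lemma gives an Ulrich rank dividing $n!$ which is the product of $\varrho(n,d)$ and a power of $2$. Applied to $\PP^4\times\PP^{n-4}$, it also gives the odd ranks $5\cdot45$, $15\cdot45\cdot3$ and $35\cdot45\cdot3$ for $n=5,6,7$ respectively. By \eqref{necessary}, the two ranks obtained in this way have greatest common divisor $\varrho(n,d)$. Both are bounded in terms of $n$, so they generate all multiples of $\varrho(n,d)$ beyond a bound depending only on $n$.
\end{proof}

\end{document}
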